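# Cutoff for random walks on unitriangular groups of every dimension and modulus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hermon and Olesker-Taylor proved cutoff for the random walk with $k$ random generators on the group of $d\times d$ unitriangular matrices modulo a prime $p$, provided $d$ is very small in terms of $p$. We prove cutoff and find the cutoff time for every dimension and every modulus, as soon as $k-d\to\infty$ and $k$ is subpolynomial in the order of the group. Our result proves a conjecture of theirs, for both unitriangular and Heisenberg groups. For example, $d+\omega(1)$ random elements of $U_d(\mathbb F_2)$ give cutoff at time $\log_k|U_d(\mathbb F_2)|$, the earliest time that the degree allows.

## 1. Introduction

Let $m\ge2$, $d\ge3$ and $R=\mathbb Z/m\mathbb Z$. Let $U_d(R)$ be the group of upper unitriangular $d\times d$ matrices over $R$. The Heisenberg group $H_d(R)$ is the subgroup whose nonzero off-diagonal entries lie in the first row or last column. Let $G$ be one of these groups. Its abelianisation is $A=R^n$, where $n=d-1$ for $U_d$ and $n=2d-4$ for $H_d$.

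Let $Z=(Z_1,\dots,Z_k)$ be independent uniform elements of $G$. The *directed walk* starts at the identity and, at rate 1, is multiplied on the right by a uniformly chosen $Z_i$. The *undirected walk* uses a uniformly chosen $Z_i^{\pm1}$. Write $\mathsf d_Z(t)$ for the total variation distance from uniform at time $t$, given $Z$.

Let $\xi_s$ be a rate-1 Poisson process in the directed case, and a rate-1 simple random walk on $\mathbb Z$ in the undirected case. Let $h_q(s)$ be the entropy of $\xi_s \bmod q$. For $k>n$ and $q\ge2$, define $t_q$ by
$$k\,h_q(t_q/k)=n\log q .$$
Thus $t_q$ is the time at which the walk on $(\mathbb Z/q)^k$ has entropy $\log|A/qA|$. Put
$$t_{\rm ab}=\max_{q\mid m,\ q>1}t_q,\qquad t_*=\max\{t_{\rm ab},\ \log_k|G|\}.$$

**Theorem 1.1.** *Consider a sequence of triples $(m,d,k)$ with $k>n$, $k\to\infty$ and $\log k=o(\log|G|)$. Assume that either*

*(a) $k-n\to\infty$, or*

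*(b) $m$ is prime and $m\to\infty$.*

*Then, for both walks and every fixed $\varepsilon\in(0,1)$,*
$$\min_Z\mathsf d_Z((1-\varepsilon)t_*)\to1,\qquad \mathbb E\,\mathsf d_Z((1+\varepsilon)t_*)\to0 .$$

**Corollary 1.2.** *Let $G=U_d(R)$ with $d\to\infty$, $m\le d^{1/3}$, $k-d\to\infty$ and $\log k=o(\log|G|)$. With high probability, both walks have cutoff at $\log_k|G|$, and all but $o(|G|)$ elements lie at distance $(1+o(1))\log_k|G|$ from the identity.*

### Previous results

For $U_d(R)$, the best earlier results known to us are the following.

- Hermon and Olesker-Taylor [HO1, Theorem A] found the cutoff time for $m=p$ prime. They assume $d^3\ll k\ll d\log p/\log d$ when $k\ll\log|A|$, and $\log d\ll\log\log p$ when $k\gtrsim\log|A|$. In both cases $d=o(\sqrt{\log p})$. For composite $m$ they need $d$ to grow slowly and, among other conditions, $k\gg\sqrt{\log m}$.
- Hermon and Huang [HH] found the cutoff time of the undirected walk on nilpotent groups of bounded rank and class. This covers all $m$ when $d$ is bounded.
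- Hermon, Huang and Salez [HHS] reduced mixing on a nilpotent group to mixing on its abelianisation, for arbitrary generators, under a degree condition. For $U_d(R)$ this condition requires $k=O(\log m)$.
- Zhu [Z] proved cutoff for every finite group when $k\ge2^{14}\log|G|$ and $\log k=o(\log|G|)$. The cutoff time is defined implicitly, through the expected entropy of the walk on $G$.
- The bounds of Dou and Hildebrand [DH] and Roichman [Ro] give cutoff at $\log_k|G|$ when $k$ exceeds every power of $\log|G|$.

Many cases of the Heisenberg group are treated in [HO1, HO2, HH].

### What is new

Theorem 1.1 assumes no relation between $m$ and $d$. For fixed $m$ and $d\to\infty$, the results above do not give cutoff for any $k=o(d^2)$, and they do not evaluate the cutoff time for any $k\le d^{O(1)}$. Theorem 1.1 does both, down to $k=d+\omega(1)$.

For $m=p$ prime, Conjecture 3 of [HO1] predicts cutoff at $\max\{t_p,\log_k|G|\}$ for both families whenever $(k-n)p\to\infty$. Passing to subsequences, Theorem 1.1 proves this conjecture in full. It also removes the primality assumption (compare Conjecture 4 there).

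Condition (a) is necessary if $m$ has a bounded prime factor, since otherwise $Z$ does not generate $G$ with high probability. We do not treat $k=n$, or bounded $k-n$ with $m$ composite.

### Method

We start from the truncated second moment method of [HO1], which requires bounds on the probability that two words take the same value at $Z$. Section 3 bounds this probability in terms of the *ranks* of the quadratic and cubic terms of their Magnus expansions. Section 4 shows that these ranks are rarely small, with the sharp exponent. These two sections contain the main new arguments. The quadratic coefficients appear in [HO1] as $C_{i,j}$. The cubic term is what gives the sharp constant when $k$ is comparable to $d$. Section 2 follows the entropic method of [HO2], and Section 6 adapts the comparison method of [HH, HHS].

### Conventions

Fix $\varepsilon\in(0,1)$. Constants $c,C>0$ depend at most on $\varepsilon$. We take $k$ large and pass to subsequences freely. Until Section 7, $G=U_d(R)$, so $k\ge d$.

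A *letter* is a pair $(i,\eta)$ with *index* $i\in[k]$ and *sign* $\eta=\pm1$; in the directed case $\eta=1$. For a word $w$, let $w(Z)$ be the product of the corresponding $Z_i^\eta$, and let $W(w)\in\mathbb Z^k$ be the sum of the corresponding $\eta e_i$. The walk at time $t$ is $w(Z)$, where $w$ has Poisson$(t)$ length and independent uniform letters. The coordinates of $W=W(w)$ are then independent copies of $\xi_{t/k}$.

For two words, put
$$\Phi(w,w')=|G|\,\mathbb P_Z\big(w(Z)=w'(Z)\big),\qquad g=\gcd\big(m,\ W(w)-W(w')\big),$$
where the gcd includes all coordinates. Let $w,w'$ be independent random words for time $t$. Suppose that a set $\mathcal G$ of words satisfies
$$\mathbb P(w\in\mathcal G)\to1,\qquad \mathbb E[\Phi(w,w');\ w,w'\in\mathcal G]\le1+o(1).\tag{1.1}$$
Then $\mathbb E\,\mathsf d_Z(t)\to0$. Indeed, the function $y\mapsto|G|\,\mathbb P(w\in\mathcal G,\,w(Z)=y\mid Z)$ has mean $1-o(1)$ on $G$, and its expected mean square is the expectation in (1.1). So it tends to 1 in $L^2$, and hence in $L^1$.

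## 2. The abelianisation and the lower bound

Let $\nu_{s,q}$ be the law of $\xi_s \bmod q$, and let $\mu_{t,q}=\nu_{t/k,q}^{\otimes k}$. The Fourier coefficients of $\nu_{s,q}$ have moduli $e^{-s(1-\cos(2\pi j/q))}$. Therefore
$$\max_x\nu_{s,q}(x)\le 1/q+C/\sqrt s.\tag{2.1}$$
An integer-valued variable of variance $s$ has entropy at most $\frac12\log(1+s)+C$. Hence, for $t\ge t_m$,
$$n\log m\le k\big(\tfrac12\log(1+t/k)+C\big).\tag{2.2}$$

**Lemma 2.1.** *Let $\omega=\omega(t,q)=\min\{t,\,k,\,(k-n)\log q\}$.*

1. *If $t\ge(1+\varepsilon)t_q$, then $\mathbb P\big(q^n\mu_{t,q}(W)>e^{-c\omega}\big)\le e^{-c\omega}$.*
2. *If $t=(1-\varepsilon)t_q$ and $\omega\to\infty$, then $q^n\mu_{t,q}(W)\to\infty$ in probability.*

*Proof.* Put $s=t/k$ and $I=-\log\nu_{s,q}(\xi_s)$. Then $-\log\mu_{t,q}(W)$ is a sum of $k$ independent copies of $I$. In part 1, let $s'=s/(1+\varepsilon)$, so that $kh_q(s')\ge n\log q$. In part 2, let $s'=s/(1-\varepsilon)$, so that $kh_q(s')=n\log q$. Choose $s_0$ small and $s_1$ large in terms of $\varepsilon$.

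*Small times: $s\le s_0$.* If $\xi$ makes $j$ jumps by time $s$, then $I\le s+j\log(2j/s)$. If it makes exactly one, then $I\ge\log(1/s)$. So, uniformly in $q$ as $s\to0$,
$$h_q(s)\sim s\log(1/s),\qquad \mathbb EI^2=O(s\log^2(1/s)).\tag{2.3}$$
In part 1 this gives $n\log q\le(1-\varepsilon/3)t\log(1/s)$. By Chernoff's bound, at least $(1-\varepsilon/6)t$ coordinates jump exactly once, except with probability $e^{-ct}$. This proves part 1. In part 2, we have $n\log q-k\mathbb EI\ge ct\log(1/s)$, and the sum has variance $O(t\log^2(1/s))$. Chebyshev's inequality applies.

*Large times: $s\ge s_1q^2$.* Let $\gamma=1-\cos(2\pi/q)$, $\varphi=q\nu_{s,q}$ and $\delta(s)=\log q-h_q(s)$. Fourier expansion gives
$$\|\varphi-1\|_\infty=O(e^{-\gamma s}),\qquad \delta(s)\asymp\|\varphi-1\|_2^2\asymp e^{-2\gamma s},\tag{2.4}$$
with absolute constants and norms taken under the uniform measure. The same estimates hold at $s'$.

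In part 1 it follows that $\mathbb E\varphi(\xi_s)=1+\|\varphi-1\|_2^2\le1+\delta(s')/3$. Since $k\delta(s')\le(k-n)\log q$, we get $\mathbb E[q^n\mu_{t,q}(W)]\le q^{-2(k-n)/3}$. Apply Markov's inequality. In part 2, $\log(q^k\mu_{t,q}(W))$ has mean $k\delta(s)\ge2(k-n)\log q$ and variance $O(k\delta(s))$. Apply Chebyshev's inequality.

*Intermediate times: $s_0\le s\le s_1q^2$.* By (2.1), $I\ge\frac12\log s-C$. Splitting according to whether $|\xi_s-\mathbb E\xi_s|\le e^{y/3}\sqrt s$ gives
$$\mathbb P(I>\tfrac12\log s+y)\le Ce^{-2y/3}\qquad(y\ge0).$$
So $I-\mathbb EI$ has uniformly exponential tails. By Bernstein's inequality, both parts follow once we show $|h_q(s)-h_q(s')|\ge c$.

For independent $X,Y\in\mathbb Z/q$, the entropy difference $H(X+Y)-H(X)$ is the mutual information of $X+Y$ and $Y$. For any character $\chi$, Pinsker's inequality with test function $\chi(X+Y)\overline{\chi(Y)}$ bounds it below by
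$$\tfrac12|\mathbb E\chi(X)|^2\big(1-|\mathbb E\chi(Y)|^2\big)^2.$$
Take $X=\xi_{\min(s,s')}$ and $X+Y=\xi_{\max(s,s')}$. Use the frequency $j=\max\{1,\lfloor q/(2\sqrt{1+s})\rfloor\}$. Then $c\le s(1-\cos(2\pi j/q))\le C$, so the lower bound is at least a positive constant. ∎

**Proof of the lower bound in Theorem 1.1.** Fix any $Z$ and let $t=(1-\varepsilon)t_*$. Note that $t_*\to\infty$.

If $t_*=\log_k|G|$, the walk makes at most $(1-\varepsilon/2)t_*$ steps with high probability. It is then confined to at most $(2k+1)^{(1-\varepsilon/2)t_*}=o(|G|)$ elements.

If $t_*=t_q$, Lemma 2.1(2) shows that $W\bmod q$ lies with high probability in a fixed set of size $o(q^n)$. The image of the walk in $A/qA$, a group of order $q^n$, is a function of $W\bmod q$. So the distance from uniform tends to 1. ∎

From now on, $t=(1+\varepsilon)t_*$.

**Proposition 2.2.** *There is a set $\mathcal W\subset\mathbb Z^k$ of Euclidean diameter at most $2\sqrt{kt}$ such that $\mathbb P(W\in\mathcal W)\to1$ and*
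$$\mathbb E[g^n;\ g>1,\ W(w),W(w')\in\mathcal W]\to0 .$$

*Proof.* Let $\rho=\min\{t,\sqrt{kt}\}$ and $s=t/k$. Define a set $\mathcal D$ of divisors $q>1$ of $m$ as follows.

- If $m$ is prime or $t\le k^{40}$, take $m$ and all divisors $q\le2t$.
- Otherwise $k-n\to\infty$. Put $Y=\exp(k/\sqrt{k-n})$, and take all divisors with $q\le Y$ or $q\ge m/Y$.

In both cases $\log|\mathcal D|=o(\min\{t,k\})$. Therefore
$$\sum_{q\in\mathcal D}e^{-c\omega(t,q)}\le|\mathcal D|e^{-c\min\{t,k\}}+\sum_{q\mid m,\ q>1}q^{-c(k-n)}\to0.\tag{2.5}$$
Let $\mathcal W$ consist of the $x$ with $\|x-\mathbb EW\|_2\le\rho$ and $q^n\mu_{t,q}(x)\le e^{-c\omega(t,q)}$ for all $q\in\mathcal D$. Since $\mathbb E\|W-\mathbb EW\|_2^2=t=o(\rho^2)$, Lemma 2.1 and (2.5) give $\mathbb P(W\in\mathcal W)\to1$. The values $g\in\mathcal D$ contribute at most (2.5) to the expectation.

For two points of $\mathcal W$, either $g=m$ or $g\le2\rho$. So other values $g=q$ occur only in the second case, where $s>k^{39}$. They satisfy $Y<q<m/Y$ and $q\le2k\sqrt s$. By (2.1), each contributes at most
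$$2^kq^{n-k}+q^n(C/\sqrt s)^k.$$
The first terms sum to at most $2^kY^{2-(k-n)}\to0$. If $n<k/2$, the second terms sum to at most $(2k\sqrt s)^{n+1}(C/\sqrt s)^k\to0$. If $n\ge k/2$, then (2.2) gives $m^n\le(C\sqrt s)^k$. Writing $q=m/j$, the second terms then sum to at most $C^k\sum_{j>Y}j^{-n}\to0$. ∎

## 3. Word maps on unitriangular groups

### 3.1 Magnus expansions and analytic rank

The *Magnus expansion* $\hat w$ of a word is the product of the series $(1+X_i)^\eta$ over its letters, where $X_1,\dots,X_k$ are noncommuting variables. For a power series $f$, let $T_\ell(f)$ be the tensor of its coefficients of degree $\ell$, viewed as an $\ell$-linear form. Write $T_\ell(w)=T_\ell(\hat w)$. Then $T_1(w)=W(w)$ and
$$T_\ell(uv)=\sum_{i=0}^\ell T_i(u)\otimes T_{\ell-i}(v).\tag{3.1}$$
We use two consequences.

- Exchanging adjacent letters with distinct indices $i,j$ changes $T_2(w)$ by $\pm(e_i\otimes e_j-e_j\otimes e_i)$.
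- By induction on length, $T_2(w)+T_2(w)^\top=WW^\top-\operatorname{diag}W$. So $T_2(w)-T_2(w')$ is skew-symmetric modulo $g$.

For an $\ell$-linear form $T$ over $\mathbb F_p$, let
$$\operatorname{bias}T=\mathbb E\,e^{2\pi iT(x_1,\dots,x_\ell)/p},\qquad \operatorname{ar}_pT=-\log_p\operatorname{bias}T,$$
with independent uniform arguments. This is the *analytic rank* of Gowers and Wolf [GW]. If any one argument is left free and the others are uniform, the bias equals the probability that the resulting linear form is zero. For $\ell=2$, analytic rank is matrix rank. For $\ell\in\{2,3\}$ we need three facts.

- **(R1)** $\operatorname{ar}_p(T\pm T')\le\operatorname{ar}_pT+\operatorname{ar}_pT'$. This is Lovett's theorem [L].
- **(R2)** Restricting arguments to subspaces cannot increase $\operatorname{ar}_p$. To see this, restrict one argument at a time, leaving that argument free.
- **(R3)** A form with a linear factor has $\operatorname{ar}_p\le1$. A diagonal form with $M$ nonzero entries has $\operatorname{ar}_p\ge M/3$, since its bias is at most $((2p-1)/p^2)^M$.

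Write $Z_i=I+N_i$. The $N_i$ are independent uniform strictly upper triangular matrices. With $f=\hat w-\hat w'$,
$$\Phi(w,w')=|G|\,\mathbb P(f(N)=0).$$
By the Chinese remainder theorem, $\Phi$ is the product of the corresponding quantities for the prime powers exactly dividing $m$. **For the rest of Section 3, $m$ is a power of a prime $p$.**

The entry $(a,a+j)$ has *level* $j$. Put $z_a^{(j)}=(N_i(a,a+j))_{i\le k}\in R^k$.

**Lemma 3.1.** *Let $F_1,\dots,F_r$ be power series whose linear parts are linearly independent modulo $p$. Then the above-diagonal entries of $F_1(N),\dots,F_r(N)$ are independent and uniform. In particular, $\Phi(w,w')=1$ if $g=1$.*

*Proof.* The entry $(a,a+j)$ of $F_i(N)$ is $T_1(F_i)\cdot z_a^{(j)}$ plus a function of lower levels. The linear parts define a surjection $R^k\to R^r$. Expose the levels in increasing order. ∎

### 3.2 Quadratic term of large rank

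Put $r_0=d/2+\log_2d+5$. It will matter that $r_0$ is well below $d$ when $d$ is large.

**Proposition 3.2.** *If $g>1$ and $T_2(f)$ has rank $r\ge r_0$ modulo $p$, then $\Phi(w,w')\le g^n/(1-p^{-2})$.*

*Proof.* An invertible linear substitution among the $N_i$ preserves their joint law. So we may assume that $V=T_1(f)$ equals $(g,0,\dots,0)$ in $R^k$. The form $\Omega=T_2(f)$ remains skew-symmetric modulo $g$, and its rank modulo $p$ is unchanged. Put
$$x_a=z_a^{(1)},\qquad g_a=\gcd\big(g,\ \Omega(x_a,e_2),\dots,\Omega(x_a,e_k)\big).$$
The entries of $f(N)$ are
$$\begin{aligned}
f(N)(a,a+1)&=V\cdot x_a,\\
f(N)(a,a+2)&=V\cdot z_a^{(2)}+\Omega(x_a,x_{a+1}),\\
f(N)(a,a+j+1)&=V\cdot z_a^{(j+1)}+\Omega(x_a,z_{a+1}^{(j)})+\Omega(z_a^{(j)},x_{a+j})+\cdots\quad(j\ge2),
\end{aligned}$$
where the omitted terms depend only on levels below $j$.

Condition on level 1, and expose levels $j=2,\dots,d-1$ in turn. At level $j$, first expose the first coordinates of the vectors $z_a^{(j)}$. This determines the $d-j$ entries of $f(N)$ at level $j$. They all vanish with conditional probability at most $(g/m)^{d-j}$.

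Next expose the other coordinates. This determines the $d-j-1$ entries at level $j+1$ *modulo $g$*. We alternate the order of exposure.

- For even $j$, expose in increasing order of $a$. The $a$th entry is decided by $z_{a+1}^{(j)}$. It vanishes modulo $g$ with conditional probability at most $g_a/g$.
- For odd $j$, expose in decreasing order. The $a$th entry is decided by $z_a^{(j)}$. By skew-symmetry, the bound is $g_{a+j}/g$.

A given $g_a$ occurs for even $j\le d-1-a$ and for odd $j$ with $3\le j\le a-1$. So it occurs at most $d/2-1$ times.

Now average over level 1. Its first coordinates make the entries at level 1 vanish with probability $(g/m)^n$. Condition on these coordinates. We claim that
$$\mathbb E\big[\mathbf 1\{g\mid\Omega(x_a,x_{a+1})\}\,g_{a+1}^{d/2}\ \big|\ x_1,\dots,x_a\big]\le\frac{g_a}{g}\,\theta,\qquad \theta:=\sum_{i\ge0}p^{i(d/2-r+3)}.\tag{3.2}$$
In a suitable basis of $(\mathbb Z/g)^{k-1}$, the form $y\mapsto\Omega(x_a,(0,y))$ is $g_a$ times one coordinate. The indicator depends only on that coordinate, and has mean at most $g_a/g$. Given that coordinate, $(\Omega(x_{a+1},e_i))_{i\ge2}$ is an affine function of the remaining uniform coordinates, of rank at least $r-3$ modulo $p$. So $p^i\mid g_{a+1}$ with probability at most $p^{-i(r-3)}$. This proves (3.2). In the same way, $\mathbb Eg_1^{d/2}\le\theta$.

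Integrating out $x_n,\dots,x_1$ in that order gives
$$\mathbb E\Big[\prod_{a<n}\mathbf 1\{g\mid\Omega(x_a,x_{a+1})\}\prod_{a\le n}g_a^{d/2-1}\Big]\le g^{-(n-1)}\theta^n.$$
In total we have collected $\binom d2$ factors $g/m$ and $\binom d2-n$ factors $1/g$. Thus $\Phi\le g^n\theta^n$. Finally, $\theta^n\le(1-1/(dp^2))^{-d}\le(1-p^{-2})^{-1}$. ∎

### 3.3 Cubic term of moderate rank

Define derivatives of a power series by $f=f(0)+\sum_i(\partial_if)X_i$, as in Fox calculus [F]. For $u\in R^k$, put $\partial_u=\sum_iu_i\partial_i$. Define the *deficiency* of a tuple $F=(F_1,\dots,F_r)$ of series by
$$\max_y\mathbb P(F(N)=y)=m^{\operatorname{def}F}\,|G|^{-r}.$$
The diagonals of $F(N)$ are deterministic. So the above-diagonal entries have joint density at most $m^{\operatorname{def}F}$ with respect to the uniform law.

**Lemma 3.3.** *Let $u_1,\dots,u_b\in R^k$ and $F'=(\partial_{u_i}F_j)_{i\le b,\,j\le r}$. If a positive integer $h$ satisfies*
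$$br\,h(h-1)/2\ge\operatorname{def}F'+2r^2d^2,$$
*then $\operatorname{def}F\le rhd+1$.*

*Proof.* For $1\le a<d$, let $N^{[a]}$ be the tuple of upper left $a\times a$ corners. Let $v_i\in R^a$ be the part of column $a+1$ of $N_i$ above the diagonal. The corresponding part of $F_j(N)$ is $\sum_i(\partial_iF_j)(N^{[a]})v_i$. Given $N^{[a]}$, these $r$ columns are jointly uniform on a subgroup of $R^{ra}$ of index $|\Lambda_a|$, where
$$\Lambda_a=\Big\{(\alpha_1,\dots,\alpha_r)\in(R^a)^r:\ \sum_j\alpha_j^\top(\partial_iF_j)(N^{[a]})=0\text{ for all }i\in[k]\Big\}.$$
Exposing columns from left to right therefore gives, for every $y$,
$$\mathbb P\big(F(N)=y,\ |\Lambda_a|\le m^{rh}\text{ for all }a\big)\le m^{rhd}|G|^{-r}.\tag{3.3}$$

Fix $a$ and a subgroup $\Lambda\le(R^a)^r$ with $|\Lambda|>m^{rh}$. Necessarily $a>h$. If $\Lambda_a=\Lambda$, the matrices $Y_{ij}=(\partial_{u_i}F_j)(N^{[a]})$ satisfy
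$$\sum_j\alpha_j^\top Y_{ij}=0\qquad(\alpha\in\Lambda,\ i\le b).\tag{3.4}$$
Suppose first that their above-diagonal entries were independent and uniform. For $1\le e\le h$, deleting the last $e$ coordinates of every $\alpha_j$ maps $\Lambda$ onto a group of size at least $m^{r(h-e)}$. So, for each $i$, column $a-e+1$ of (3.4) would hold with probability at most $m^{-r(h-e)}$. These events would be independent over $i$ and $e$. Under the actual law, (3.4) therefore has probability at most
$$m^{\operatorname{def}F'-brh(h-1)/2}\le m^{-2r^2d^2}.$$
Every subgroup of $R^{ra}$ is generated by $ra$ elements, so there are at most $m^{r^2d^2}$ pairs $(a,\Lambda)$. Hence some $|\Lambda_a|$ exceeds $m^{rh}$ with probability at most $m^{-r^2d^2}\le|G|^{-r}$. Add this to (3.3). ∎

**Proposition 3.4.** *Let $L\ge16$ be an integer with $d\ge L^3$. If $\operatorname{ar}_pT_3(f)\ge256L^{10}$, then $\Phi(w,w')\le|G|^{12/L}$.*

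*Proof.* Put $T=T_3(f)$, $b=8L^2$ and $b'=32L^8$, so that $\operatorname{bias}T\le p^{-bb'}$. We first find $u_1,\dots,u_b$ and $u'_1,\dots,u'_{b'}$ in $\mathbb F_p^k$ such that the $bb'$ linear forms $T(\cdot,u_i',u_j)$ are independent. This is a simple instance of the universality of forms of high rank (compare [KZ]).

Choose the vectors uniformly at random. Let $(c_{ij})$ be a matrix of rank $\rho\ge1$. After changes of basis, $\sum c_{ij}T(\cdot,u_i',u_j)$ has the law of $\sum_{i\le\rho}T(\cdot,u_i',u_i)$. It vanishes with probability
$$\mathbb E_x\big[(\operatorname{bias}T(x,\cdot,\cdot))^\rho\big]\le\operatorname{bias}T\le p^{-bb'}.$$
There are fewer than $p^{bb'}$ nonzero matrices, so a suitable choice exists. Lift it to $R^k$.

The series $\partial_{u_i'}\partial_{u_j}f$ has linear part $T(\cdot,u_i',u_j)$. By Lemma 3.1, the tuple of these series has deficiency 0. Apply Lemma 3.3 to $F=(\partial_{u_j}f)_{j\le b}$, with the $b'$ directions $u_i'$ and $h=\lceil d/L^3\rceil+1$. Its hypothesis holds because $b'b\,d^2/(2L^6)=2b^2d^2$. We obtain
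$$\operatorname{def}F\le4bd^2/L^3\le2d^2.$$
Now apply Lemma 3.3 to the single series $f$, with the $b$ directions $u_j$ and $h=\lceil d/L\rceil+1$. Its hypothesis holds because $bd^2/(2L^2)=4d^2$. Hence $\operatorname{def}f\le4d^2/L$, and $\Phi\le m^{4d^2/L}\le|G|^{12/L}$. ∎

## 4. Small rank is rare

We need two estimates. The first allows ranks of order $d$ but does not have the sharp exponent.

**Lemma 4.1.** *Let $w$ be a uniform word of fixed length at least $\tau$. For every prime $p$ and matrix $T_0$, the probability that $T_2(w)-T_0$ is skew-symmetric of rank at most $0.6d$ modulo $p$ is at most*
$$k^d\,(0.95)^{\lfloor\min\{\tau/2,\ k^2/100\}\rfloor}.$$

*Proof.* Suppose $\Omega=T_2(w)-T_0$ is skew-symmetric over $\mathbb F_p$, and let $I$ index a basis of its rows. Then $I$ also indexes a basis of its columns. So $\Omega_{II}$ is invertible and
$$\Omega_{I^cI^c}=\Omega_{I^cI}\,\Omega_{II}^{-1}\,\Omega_{II^c}.\tag{4.1}$$
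Fix one of the at most $k^d$ sets $I$ with $|I|\le0.6d\le0.6k$.

Consider the first $\lfloor\min\{\tau/2,k^2/100\}\rfloor$ disjoint consecutive pairs of letters. Call a pair *fresh* if its indices are distinct, lie outside $I$, and form an unordered pair not seen in an earlier pair. Given the past, each pair is fresh with probability at least $0.16-1/k-0.02\ge0.1$.

Condition on everything except the order within each fresh pair. Reversing a fresh pair with indices $i,j$ changes the entries $(i,j)$ and $(j,i)$ of $\Omega$ by $\pm1$, and changes nothing else. So at most one choice of orders satisfies (4.1). Its probability is at most $\mathbb E\,2^{-\#\{\text{fresh pairs}\}}$, which gives the bound. ∎

The second estimate says that a typical word is almost determined by its Magnus coefficients modulo $p$, even if an error of small rank is allowed. Put
$$\lambda=\lceil\log k\rceil,\qquad Q=\lambda^{21}.$$

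**Proposition 4.2.** *Let $\ell\in\{2,3\}$, let $\tau\to\infty$ be an integer with $\tau\le k^{\ell-1/2}$, and let $\mathcal P$ be a set of at most $k^2$ primes. There is a set $\mathcal H$ containing a proportion $1-o(1)$ of the words of length $\tau$ such that, uniformly over $p\in\mathcal P$, vectors $v$ and tensors $T_0$,*
$$\#\{w\in\mathcal H:\ W(w)\equiv v\bmod p,\ \operatorname{ar}_p(T_\ell(w)-T_0)\le Q\}\le k^{o(\tau)}.\tag{4.2}$$

The idea is to reveal a sparse set of marker letters. The tensor then locates almost all the other letters relative to the markers.

*Proof.* **Step 1: supports.** The *support* of a word is the set of indices it uses. If $\tau\ge k/\lambda$, there are at most $(e\lambda)^\tau$ possible supports.

If $\tau<k/\lambda$, require words in $\mathcal H$ to have at most $\tau/\sqrt\lambda$ repeated indices. This holds with high probability, since the expected number is at most $\tau^2/k$. The support of a word counted in (4.2) is the union of its repeated indices and the support of $v\bmod p$.

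In either case, only $k^{o(\tau)}$ supports occur in (4.2). Each carries at most $(2\tau)^\tau$ words. This finishes the proof if $\tau\le e^{\sqrt\lambda}$. So assume that $\tau$ exceeds every fixed power of $\lambda$.

**Step 2: markers.** Set
$$M=13Q,\quad \kappa=2M\lambda^3,\quad \beta=\lceil2\max\{\tau/k,\lambda^2\}\rceil,\quad \Gamma=\kappa\beta,\quad K=\Gamma\lambda^2,\quad B=20M\lambda^8.$$
Then $M,\kappa,B$ are $\lambda^{O(1)}$, and $K\le\lambda^{O(1)}k^{\ell-3/2}$.

A letter is a *marker* if its index lies in $P=\{1,\dots,\lfloor k/\lambda\rfloor\}$. Let $u$ be the subword of markers of a uniform word of length $\tau$. Split the positions of $u$ into consecutive blocks of length $\ell-1$, called *sites*, ignoring any remainder.

A *profile* $\pi$ is a list of at most $2\Gamma$ triples $(\sigma,j,\eta)\in\{0,\dots,|u|\}\times[\kappa]\times\{\pm1\}$. Define
$$T^\pi(u)=\sum_{(\sigma,j,\eta)\in\pi}\eta\,T_{\ell-1}(u_1\cdots u_\sigma)\otimes e_j,\qquad D(i)=\sum_{(\sigma,j,\eta)\in\pi,\ \sigma\ge i}\eta\,e_j .$$
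A site is *clean* if $D$ is constant on it. The profile is *$p$-spread* if, for every subspace $E\le\mathbb F_p^\kappa$ with $\dim E<M$, at least $KM$ clean sites have $D\bmod p\notin E$.

**Claim.** *With high probability, $\operatorname{ar}_pT^\pi(u)>2Q$ for all $p\in\mathcal P$ and all $p$-spread profiles $\pi$.*

To prove this, condition on $|u|$ and fix $p$ and $\pi$. By spreadness, we can greedily choose $K$ disjoint *batches* of $M$ clean sites, such that the values of $D$ within each batch are linearly independent modulo $p$.

Generate the content of each chosen site from two independent uniform marker letters and a fair coin. If $\ell=2$, the coin selects one of the letters. If $\ell=3$, it selects their order. Suppose their indices $i,i'$ are distinct. As the site is clean, flipping the coin changes $T^\pi(u)$ by
$$(\pm e_i\pm e_{i'})\otimes D\quad(\ell=2),\qquad \pm(e_i\otimes e_{i'}-e_{i'}\otimes e_i)\otimes D\quad(\ell=3),\tag{4.3}$$
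where $D$ is the value at that site.

Let $I_y$ be the set of indices drawn for batch $y$. *Accept* this batch if $|I_y|=2M$ and $|I_y\cap I_{y'}|\le\ell-2$ for all $y'<y$. Given the earlier batches, the rejection probability is at most
$$4M^2/|P|+K(4M^2/|P|)^{\ell-1}=o(1).$$

Condition on everything except the coins of accepted batches. By (4.3), for an accepted batch $y$, the restriction of $T^\pi(u)$ to $I_y^{\ell-1}\times[\kappa]$ depends only on that batch's coins. Flipping all $M$ of them changes this restriction by a form that restricts further to a diagonal form of size $M$. Here we use that the $2M$ indices are distinct and the $M$ values of $D$ are independent. By (R2) and (R3), the change has analytic rank at least $M/3>4Q$.

By (R1), of any two opposite outcomes of these coins, at least one gives a restriction of analytic rank greater than $2Q$. Different batches have independent coins. By (R2),
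$$\mathbb P(\operatorname{ar}_pT^\pi(u)\le2Q)\le\mathbb E\,2^{-\#\{\text{accepted batches}\}}\le(3/4)^K.$$
There are $e^{O(\Gamma\lambda)}$ pairs $(p,\pi)$, while $K=\Gamma\lambda^2$. A union bound proves the claim.

**Step 3: the set $\mathcal H$.** List the non-marker indices in the support of $w$ in increasing order. Cut the list into *groups* of $\kappa$ indices, the last possibly smaller. A non-marker position of $w$ is *crowded* if another position within distance $B$ has its index in the same group.

Let $\mathcal H$ consist of the words that satisfy the requirement of Step 1 and the following conditions.

1. The conclusion of the claim holds.
2. Each index occurs at most $\beta$ times.
3. There are at most $2\tau/\lambda$ markers, and every $\lambda^3$ consecutive positions contain a marker.
4. At most $\tau/\lambda$ positions are crowded.

Conditions 2 and 3 hold with high probability by Chernoff and union bounds. Under condition 2, each group occupies at most $\Gamma$ positions. Given the multiplicities of the indices, the groups are fixed and the arrangement is uniform. So the expected number of crowded positions is at most $4B\Gamma=o(\tau/\lambda)$. Thus condition 4 also holds with high probability. We will also use
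$$\Gamma\cdot\#\{\text{groups}\}\le2\beta\min\{k,\tau\}\le6\lambda^2\tau.\tag{4.4}$$

**Step 4: counting.** Among the words counted in (4.2), fix the support, the marker positions and the marker word $u$. There are at most $k^{o(\tau)}2^\tau(2k)^{2\tau/\lambda}=k^{o(\tau)}$ choices. Fix one counted word $w^0$ with these data, and let $w$ be any other. By (R1),
$$\operatorname{ar}_p(T_\ell(w)-T_\ell(w^0))\le2Q.$$

Fix a group $J$ and identify it with a subset of $[\kappa]$. For each occurrence in $w$ of a letter $(j,\eta)$ with $j\in J$, form the triple $(\sigma,j,\eta)$, where $\sigma$ counts the markers before it. Do the same for $w^0$ with the signs reversed. These triples form a profile $\pi$.

By the definition of the Magnus expansion, $T^\pi(u)$ is the restriction of $T_\ell(w)-T_\ell(w^0)$ to $P^{\ell-1}\times J$. By (R2) and condition 1, $\pi$ is not $p$-spread. So there is a subspace $E$ with $\dim E<M$ such that fewer than $KM$ clean sites have $D\notin E$.

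Call a position $x$ of $w$ with index $j\in J$ *lonely* if all of the following hold:

- $B<x\le\tau-B$;
- $x$ is not crowded in $w$;
- no position of $w^0$ in $[x-B,x+B]$ has its index in $J$.

For a lonely $x$, the function $D$ is constant on the markers in $[x-B/2,x)$, and also on those in $(x,x+B/2]$. The two values differ by $\pm e_j$. By condition 3, each interval contains at least $2M\lambda^5$ sites. So if $e_j\notin E$, then $x$ accounts for at least $2M\lambda^5$ clean sites with $D\notin E$. The intervals of different lonely positions of $J$ are disjoint. Hence at most $KM/(2M\lambda^5)=\Gamma/(2\lambda^3)$ lonely positions of $J$ have $e_j\notin E$.

Fewer than $M$ indices have $e_j\in E$. They occupy at most $M\beta=\Gamma/(2\lambda^3)$ positions. Summing over groups and using (4.4), we see that $w$ has at most $6\tau/\lambda$ lonely positions.

Thus at most $8\tau/\lambda$ positions are lonely, crowded, or within $B$ of an end. At every other non-marker position, the index of $w$ lies in the same group as one of the $2B+1$ nearby indices of $w^0$. The number of possible words $w$ is therefore at most
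$$2^\tau(2k)^{8\tau/\lambda}\big(2\kappa(2B+1)\big)^\tau=\lambda^{O(\tau)}=k^{o(\tau)}.\qquad∎$$

## 5. The upper bound when $t\le k^{40}$

The modulus $m$ is again arbitrary. Put $\tau=\lceil(1+\varepsilon/2)\log_k|G|\rceil$. By (2.2), $n\log m\le Ck\log k$. So $m$ has at most $k^2$ prime factors. Since $\log|G|=\frac d2\,n\log m$, we also have
$$\tau\le Cdk\le Ck^2.$$
Take $\ell=2$ if $d<\lambda^6$, and $\ell=3$ otherwise. In both cases $\tau\le k^{\ell-1/2}$. Let $\mathcal H$ be given by Proposition 4.2 for the primes dividing $m$.

Let $\mathcal G$ be the set of words $w$ of length at least $\tau$ such that $W(w)\in\mathcal W$ and the first $\tau$ letters form a word in $\mathcal H$. Then $\mathbb P(w\in\mathcal G)\to1$. To verify (1.1), write $f=\hat w-\hat w'$ and consider four classes of pairs $w,w'\in\mathcal G$.

**Class 1: $g=1$.** By Lemma 3.1, $\Phi=1$. The contribution is at most 1.

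**Class 2: $g>1$, and $T_2(f)$ has rank at least $r_0$ modulo every prime $p\mid g$.** Multiplying the bounds of Lemma 3.1 and Proposition 3.2 over primes gives $\Phi\le\zeta(2)g^n$. By Proposition 2.2, the contribution is $o(1)$.

**Class 3: $\operatorname{ar}_pT_\ell(f)\le Q-2$ for some prime $p\mid g$.** Fix $p\mid m$ and write $w=w^-w^+$ with $|w^-|=\tau$. Condition on $w^+$ and $w'$. Then $w^-$ is uniform, and the condition $p\mid g$ prescribes $W(w^-)\bmod p$. There are at most two cross terms in (3.1), and each has a linear factor. By (R1) and (R3),
$$\operatorname{ar}_p\big(T_\ell(w^-)+T_\ell(w^+)-T_\ell(w')\big)\le Q.$$
By Proposition 4.2, these conditions and $w^-\in\mathcal H$ hold together with probability at most
$$k^{-(1-o(1))\tau}\le|G|^{-1-\varepsilon/4}.$$
There are at most $\log_2|G|$ primes $p\mid m$, and always $\Phi\le|G|$. So the contribution is $o(1)$.

**Class 4: all remaining pairs.** Here $T_2(f)$ has rank below $r_0$ modulo some prime $p\mid g$, while $\operatorname{ar}_pT_\ell(f)>Q-2$ for every prime $p\mid g$. If $\ell=2$, the class is empty, because $r_0\le Q-2$.

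So let $\ell=3$ and $d\ge\lambda^6$. Apply Proposition 3.4 with $L=\lambda^2$ at the primes dividing $g$, and Lemma 3.1 at the others. This gives
$$\Phi\le|G|^{12/\lambda^2}\le e^{12\tau/\lambda}.$$
Since $r_0\le0.6d$ and $\tau\le Ck^2$, Lemma 4.1 and a union bound over primes show that the class has probability at most $k^{d+2}e^{-c\tau}$. Moreover, $\tau\ge d^2/(5\lambda)\ge d\lambda^5/5$, so $k^{d+2}=e^{o(\tau)}$. The contribution is $e^{-c\tau+o(\tau)}=o(1)$.

This proves (1.1), so $\mathbb E\,\mathsf d_Z(t)\to0$. ∎

## 6. The upper bound when $t>k^{40}$

Here we show that the commutator subgroup has small diameter, as in [EP, HH, HHS]. A halving recursion of Solovay–Kitaev type keeps the dependence on $d$ polynomial.

Let $\bar Z_i$ be the image of $Z_i$ in $A$. For the walk on $A$, the analogue of $\Phi$ is exactly $g^n$. By Proposition 2.2 and (1.1), this walk is at distance $o(1)$ from uniform at time $t$, with high probability. Fix such a $Z$.

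The image of $\mathcal W$ under $x\mapsto\sum x_i\bar Z_i$ covers more than half of $A$. Taking differences, every element of $A$ has the form
$$\sum_ic_i\bar Z_i,\qquad |c_i|\le\rho:=2\sqrt{kt}.\tag{6.1}$$

Let $G_j$ be the subgroup of matrices that vanish at levels $1,\dots,j-1$. Then $G_j/G_{j+1}\cong R^{d-j}$. The commutator induces a bi-additive map
$$G_i/G_{i+1}\times G_j/G_{j+1}\to G_{i+j}/G_{i+j+1},\qquad [x,y]_a=x_ay_{a+i}-y_ax_{a+j}.$$
It is onto, as one sees by taking $x=(1,\dots,1)$.

Let $\Delta_j$ be the least number such that each class of $G_j/G_{j+1}$ has a representative of word length at most $\Delta_j$ in the $Z_i^{\pm1}$.

By bi-additivity, each element of $G_2/G_3$ equals $\sum_j[x_j,\bar Z_j]$ for some $x_j\in A$. By (6.1), it equals $\sum_{i,j}c_{ij}[\bar Z_i,\bar Z_j]$ with $|c_{ij}|\le\rho$. Write $c_{ij}=ab+e$ with $|a|,|b|,|e|\le C\sqrt\rho$, and represent the corresponding term by $[Z_i^a,Z_j^b][Z_i^e,Z_j]$. Thus $\Delta_2\le Ck^2\sqrt\rho$.

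Similarly, each element of $G_3/G_4$ equals $\sum_j[x_j,\bar Z_j]$ with $x_j\in G_2/G_3$. So $\Delta_3\le k(2\Delta_2+2)$. For $j\ge4$, surjectivity gives
$$\Delta_j\le2\Delta_{\lfloor j/2\rfloor}+2\Delta_{\lceil j/2\rceil}.$$
Hence $\Delta_j\le j^2\max\{\Delta_2,\Delta_3\}$ for $j\ge2$. Every element of $G_2$ therefore has word length at most
$$\Delta:=\sum_{j=2}^{d-1}\Delta_j\le Cd^3k^3\sqrt\rho\le Ck^6\sqrt\rho.$$

Let $\psi$ be a function with mean zero on every coset of $G_2$. In $L^2$ of the uniform measure, the triangle inequality along words gives
$$2\|\psi\|^2=\frac1{|G_2|}\sum_{y\in G_2}\|\psi(\cdot\,y)-\psi\|^2\le\Delta^2\sum_i\|\psi(\cdot\,Z_i)-\psi\|^2.$$
Let $\psi_s$ be the density of the walk at time $s$ minus its average over cosets of $G_2$. Since $G_2$ is normal, this averaging commutes with the evolution. For both walks,
$$\frac{d}{ds}\|\psi_s\|^2=-\frac1k\sum_i\|\psi_s(\cdot\,Z_i)-\psi_s\|^2\le-\frac{2}{k\Delta^2}\|\psi_s\|^2.$$
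It follows that $\|\psi_t\|^2\le|G|\exp(-c\sqrt t/k^{14})$. By (2.2), $\log|G|\le Ck^2\log t$, whereas $\sqrt t/k^{14}\ge k^2t^{1/10}$. So $\|\psi_t\|\to0$.

Finally, $\mathsf d_Z(t)$ is at most $\|\psi_t\|$ plus the distance from uniform of the walk on $A$. Both tend to zero. This completes the proof of Theorem 1.1 for $U_d(R)$. ∎

## 7. Heisenberg groups and the corollary

**Proof of Theorem 1.1 for $H_d(R)$.** Section 2 applies unchanged with $n=2d-4$.

For the word map estimates, let $m$ be a power of $p$. For $1<a<d$, let $x_a,y_a\in R^k$ collect the entries $(1,a)$ and $(a,d)$ of the $N_i$. Let $z$ collect the entries $(1,d)$. With $V=T_1(f)$ and $\Omega=T_2(f)$, the possibly nonzero entries of $f(N)$ are
$$V\cdot x_a,\qquad V\cdot y_a,\qquad V\cdot z+\sum_a\Omega(x_a,y_a).$$
If $g=1$, they are jointly uniform, so $\Phi=1$.

Suppose $g>1$ and $\Omega$ has rank $r\ge5$ modulo $p$. Normalise $V=(g,0,\dots,0)$. The first $n$ entries vanish with probability $(g/m)^n$, an event depending only on the first coordinates of the $x_a$ and $y_a$. Condition on those coordinates, and put
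$$g'=\gcd\big(g,\Omega(x_2,e_2),\dots,\Omega(x_2,e_k)\big).$$
Expose the rest of $y_2$, and then $z$, after all other variables. The corner entry vanishes with conditional probability at most $(g'/g)(g/m)$. Also $\mathbb P(p^i\mid g')\le p^{-i(r-2)}$. Hence
$$\Phi\le g^n\sum_{i\ge0}p^{i-i(r-2)}\le g^n/(1-p^{-2}).$$
So Proposition 3.2 holds with $r_0=5$.

We have $\log|G|\le\frac32n\log m$. If $t\le k^{40}$, then $\tau\le Ck$, and Section 5 applies with $\ell=2$, so that Class 4 is empty. If $t>k^{40}$, Section 6 applies with $G_2$ the centre and $\Delta=\Delta_2$, since every central element is a commutator. ∎

**Proof of Corollary 1.2.** We show that $t_{\rm ab}=o(\log_k|G|)$. Let $q>1$ divide $m$.

Suppose $k\le d^{5/4}$. Since $\log q-h_q(t_q/k)\ge(\log2)/k$, estimate (2.4) gives
$$t_q\le Ckq^2\log k\le Cd^{23/12}\log d=o(\log_k|G|).$$
Suppose instead that $k>d^{5/4}$. Then $h_q(t_q/k)=n\log q/k\le k^{-1/6}$, and (2.3) gives
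$$t_q\le Cn\log m/\log k=o(\log_k|G|).$$
Theorem 1.1 now gives cutoff at $\log_k|G|$.

At time $(1+\varepsilon)\log_k|G|$ the walk is nearly uniform, and with high probability it has made at most $(1+2\varepsilon)\log_k|G|$ steps. So the ball of that radius contains $(1-o(1))|G|$ elements. By counting words, the ball of radius $(1-\varepsilon)\log_k|G|$ contains $o(|G|)$ elements. ∎

## References

[DH] C. Dou and M. Hildebrand, Enumeration and random random walks on finite groups, *Ann. Probab.* 24 (1996).

[EP] D. El-Baz and C. Pagano, Diameters of random Cayley graphs of finite nilpotent groups, *J. Group Theory* 24 (2021).

[F] R. H. Fox, Free differential calculus I, *Ann. of Math.* 57 (1953).

[GW] W. T. Gowers and J. Wolf, Linear forms and higher-degree uniformity for functions on $\mathbb F_p^n$, *Geom. Funct. Anal.* 21 (2011).

[HH] J. Hermon and X. Huang, Cutoff for random Cayley graphs of nilpotent groups, arXiv:2403.12355.

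[HHS] J. Hermon, X. Huang and J. Salez, Cutoff for random walks on nilpotent groups, arXiv:2610.35561.

[HO1] J. Hermon and S. Olesker-Taylor, Cutoff for random walks on upper triangular matrices, arXiv:1911.02974.

[HO2] J. Hermon and S. Olesker-Taylor, Cutoff for almost all random walks on Abelian groups, arXiv:2102.02809.

[KZ] D. Kazhdan and T. Ziegler, Properties of high rank subvarieties of affine spaces, *Geom. Funct. Anal.* 30 (2020).

[L] S. Lovett, The analytic rank of tensors and its applications, *Discrete Analysis* 2019, Paper No. 7.

[Ro] Y. Roichman, On random random walks, *Ann. Probab.* 24 (1996).

[Z] H. Zhu, Cutoff for random Cayley graphs of finite groups, arXiv:2610.41347.
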